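\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\title{\bf Primitive Extremal Transitions and Quantum $D$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{plan}{Plan of the paper}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
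\newcommand{\fm}{\mathfrak m}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator*{\crit}{crit}

\begin{document}
\maketitle

\begin{abstract}
We prove Mi's conjecture on the change of quantum $D$-modules for every primitive extremal transition of Calabi-Yau 3-folds. After analytic continuation, the periods of the resolution with trivial monodromy around a transition divisor restrict to exactly the periods of the smoothing. We also compute the local exponents along this divisor and determine when the restriction preserves rank.
\end{abstract}

\tableofcontents

\section{Introduction}

Calabi-Yau 3-folds of different topological types are connected by \emph{extremal transitions} $X\to Y_0\rightsquigarrow Y$, in which a birational contraction $\varphi:X\to Y_0$ is followed by a smoothing. To carry mirror symmetry from one family to another, one needs to know how Gromov-Witten theory changes under this operation. The transition is \emph{primitive} if $\varphi$ has relative Picard number one and $b_2(Y)=b_2(X)-1$. By Wilson \cite{Wi1,Wi2}, $\varphi$ then contracts finitely many curves (Type I), a surface $S$ to a point (Type II), or a surface $S$ to a smooth curve $C$ (Type III). In the last two cases we call $d=S^3$ the \emph{degree}.

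Li-Ruan \cite{LR} found the change of invariants in Type I, and the consequences for the quantum connection were worked out in \cite{IX,LLW}. Mi \cite{Mi1} studied the case in which $S$ is a cubic surface, in terms of the quantum $D$-modules $\cH(X)$ and $\cH(Y)$. The following statement was proved there for the local model and for the quintic with a triple point, and conjectured in general.

\begin{conj}[{\cite[Conjecture 1.1]{Mi1}}]\label{conj}
For every primitive extremal transition of Calabi-Yau 3-folds, $\cH(X)$ has an analytic continuation $\bar\cH(X)$ whose part $\bar\cH^E(X)$ with maximal trivial monodromy around a suitable divisor $E$ satisfies $\bar\cH^E(X)|_E\simeq\cH(Y)$.
\end{conj}

Examples of degree 4 were checked in \cite{Mi2}. For toric hypersurfaces related by an ambient blow-up, Mi-Shoemaker \cite{MS} obtained $\cH(Y)$ as a subquotient of the restricted invariant part. The closest earlier work is that of S.-Y. Lee, C.-L. Wang and S.-S. Wang \cite{LWW}. For all Type II transitions, they recover the genus zero invariants of $Y$ as regularized limits of generating functions of $X$, and deduce that the quantum cohomology of $Y$ is a subquotient of that of $X$. They leave open Type III with $C\cong\PP^1$.

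The conjecture asks for more than a subquotient, since \emph{every} invariant solution must restrict to a solution for $Y$. We prove it for all three types, with no assumption on the singularities of $S$ or on the smoothing.

\begin{thmx}[=Theorem \ref{main}]\label{thmA}
Conjecture \ref{conj} holds. More precisely, $\bar\cH(X)$ has a regular singularity along $E$, all solutions with trivial $E$-monodromy are regular along $E$, and their restrictions to $E$ are exactly the periods of $Y$.
\end{thmx}

Here $\cH$ is the quantum $D$-module of the whole even cohomology. As in \cite{Mi1}, restriction means setting the equation of $E$ to zero in the solutions. Since convergence is not known in general, the Novikov variables of $Y$ are kept formal. Section 2 gives the definitions.

One may also ask that restriction preserve the rank. The next theorem decides when it does. Let $T$ be the monodromy around $E$.

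\begin{thmx}[=Theorem \ref{mono}]\label{thmB}
\begin{enumerate}
\item Suppose that $d\le4$ and that the transition is of Type II, or of Type III with $C\cong\PP^1$. Then $T$ is the direct sum of an identity block and a block of rank two with eigenvalues $e^{\pm2\pi i\rho}$. In Type II, $\rho=\frac16,\frac14,\frac13,\frac12$ for $d=1,2,3,4$. In Type III, $\rho=\frac12$. Restriction identifies $\ker(T-1)$ with the periods of $Y$.
\item In all other cases $T-1$ has rank one and square zero. Restriction identifies the quotient $\ker(T-1)/\im(T-1)$ with the periods of $Y$.
\end{enumerate}
\end{thmx}

The relation with FJRW theory found in \cite{Mi1} also extends to every cubic transition (Proposition \ref{fjrw}).

A general Calabi-Yau 3-fold has no known $I$-function. In its place we use the \emph{big} quantum cohomology of $S$. We construct a map from the extended K\"ahler moduli of $X$ to $H^*(S)$ and express $\bar\cH(X)$ through the pull-back of Dubrovin's second structure connection \cite{Du}. The smoothing selects an eigenvalue of quantum multiplication by the Euler vector field, and $E$ is the zero locus of that eigenvalue.

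We use the symplectic sum formula \cite{LR,IP}, the geometric description of Type II smoothings in \cite{LWW}, and the deformation theory of Gross \cite{Gr1,Gr2}. Our perturbation argument in Type III follows Wilson's idea of patching local deformations \cite{Wi2}.

\begin{plan}
Section 2 fixes notation and treats Type I. Section 3 reduces the other types to symplectic sums. In Section 4 we compare both local models with the quantum cohomology of $S$. Theorems \ref{thmA} and \ref{thmB} are proved in Section 5, and Section 6 concerns FJRW theory. Gromov-Witten invariants are always of genus zero, with insertions of even degree.
\end{plan}

\section{Quantum $D$-modules and small transitions}

\subsection{Periods}

A Calabi-Yau 3-fold is a smooth projective 3-fold with $K=0$ and $h^1(\cO)=0$. The potential of $X$ is
\[F^X(D)=\tfrac16D^3+\sum_{\beta\ne0}N^X_\beta e^{D\cdot\beta},\qquad D\in H^2(X,\CC).\]
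The quantum $D$-module $\cH(X)$ is the cyclic module generated by the small $J$-function. By homogeneity we may set its loop parameter equal to $1$. In linear coordinates $D^a$, the components of $J$ then span the same space as
\begin{equation}\label{periods}
1,\qquad D^a,\qquad \partial_aF^X,\qquad 2F^X-\sum_aD^a\partial_aF^X;
\end{equation}
see \cite[Section 10.3]{CK}. We call the elements of this space the \emph{periods} of $X$. It has dimension $2b_2(X)+2$, and it determines $\cH(X)$ together with its generator.

Fix a primitive transition and put $H=H^2(Y_0,\CC)$ and $r=\dim H$. Then $H$ is a hyperplane in $H^2(X,\CC)$. Specialization identifies it with $H^2(Y,\CC)$ and preserves the cubic form. We write $s$ for a variable point of $H$, and $D=tD_0+s$ for a fixed class $D_0\notin H$. Once the exceptional surface is in the form given by Proposition \ref{sum}, we take $D_0=[S]$.

\subsection{Analytic continuation and restriction}

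Fix an ample class $A$ on $Y_0$. For $\beta\in H_2(Y_0,\ZZ)/\text{torsion}$ put $Q^\beta=e^{s\cdot\beta}$. Let $\Lambda$ be the ring of series $a_0+\sum_{A\cdot\beta>0}a_\beta Q^\beta$ with finitely many terms of each $A$-degree. It is a local domain, with maximal ideal $\fm$. Let $R$ be the ring of such series with coefficients in $\CC[x]$, or in $\CC[x^{\pm1}]$ for Type I. This is the coordinate ring of the extended K\"ahler moduli. Reduction modulo $\fm$ means setting $Q^\beta=0$ for $\beta\neq 0$.

\begin{definition}
Let $(x,s)$ be coordinates at the large radius limit of $X$. Suppose that the derivatives of $J$ span a space of dimension $2b_2(X)+2$ over $\Frac R$. We call this cyclic $D$-module the \emph{analytic continuation} $\bar\cH(X)$.
\end{definition}

Our divisor $E$ will be defined by an element $y\in R$ with $y\equiv x-x_0$ modulo $\fm$, where $x_0\in\CC$. Then $R\subset\Lambda[[y]]$, and $s$ is a system of coordinates on $E$. Let $\cK$ be a differential field extension of $\Frac\Lambda$, with constants $\CC$, in which all integrable linear systems over $\Frac \Lambda$ have a full set of solutions. If $\bar\cH(X)$ is regular singular along $E$, its solutions are finite sums of terms $y^\rho(\log y)^kf$ with $f\in\cK((y))$. The monodromy $T$ acts by $\log y\mapsto\log y+2\pi i$. A solution is \emph{regular} if it lies in $\cK[[y]]$.

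\begin{definition}
$\bar\cH^E(X)$ is the $D$-module attached to the solutions in $\ker(T-1)$. If these are regular, $\bar\cH^E(X)|_E$ is the $D$-module attached to their values at $y=0$.
\end{definition}

We will show that these values are the periods of $Y$, as functions of $s$. The isomorphism in Theorem \ref{thmA} therefore preserves both the generator and the flat coordinates.

\subsection{Type I transitions}

This case is essentially known \cite{LR,IX,LLW,Mi1}.

\begin{prop}\label{typeI}
Theorem \ref{thmA} and Theorem \ref{thmB}(2) hold in Type I.
\end{prop}
\begin{proof}
Take $D_0$ integral and of degree one on the primitive generator of the contracted ray, and put $x=e^t$. The exceptional curves deform locally to $(-1,-1)$-curves \cite[Proposition 1.1]{Wi2}. They therefore contribute a finite sum $\sum n_j\Li_3(x^j)$, with $n_j\ge0$ not all zero. By \cite{LR}, each $\bar\beta\ne0$ has finitely many lifts $\beta$ with $N^X_\beta\ne0$, and these invariants add up to $N^Y_{\bar\beta}$. So the third derivatives of $F^X$ lie in $\Frac R$, and the quantum connection defines $\bar\cH(X)$.

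Near $E=\{x=1\}$ we have
\[F^X=F'-\tfrac12\Big(\sum j^2n_j\Big)t^2\log t,\]
where $F'$ is regular and $F'|_E=F^Y+\mathrm{const}$. The period $\partial_tF^X$ changes under $T$ by a nonzero multiple of $t$. All other functions in \eqref{periods} are regular. Among them, $t$ restricts to zero and the rest restrict to a basis of the periods of $Y$.
\end{proof}

\section{Reduction to a symplectic sum}

\begin{prop}\label{sum}
A Type III transition with $g(C)\ge1$ deforms to one of Type I. For every other transition of Type II or III, the following holds up to symplectic deformation. The manifold $X$ has a symplectic form in a class $A-\delta[S]$, $\delta>0$, and contains a smooth symplectic representative of $[S]$, again denoted $S$. Moreover $Y$ is a symplectic sum $X\#_SV$, with $c_1(V)=2[S]$, of one of the following kinds.
\begin{itemize}
\item[(II)] $V$ is a smooth del Pezzo 3-fold of degree $d$, and $S\in|-\frac12K_V|$.
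\item[(III)] $n:=8-d\ge2$, and $V\to\PP^1$ is a Lefschetz fibration by quadric surfaces with $2n-4$ singular fibers. The surface $S$ is a Lefschetz fibration by hyperplane sections, with $n$ singular fibers.
\end{itemize}
On $V$, the classes of $H$ vanish in case (II) and are pulled back from $\PP^1$ in case (III).
\end{prop}

Type II is the theorem of Lee-Wang-Wang on semistable models of double point type \cite[Section 1]{LWW}. The rest of this section proves Type III. We use the following facts from \cite[Section 1]{Gr2}, which builds on \cite{Wi1,Wi2,Gr1}.
\begin{itemize}
\item $Y_0$ has hypersurface double points along $C$, and $X$ is the blow-up of $C$. The surface $S$ is an irreducible conic bundle with reduced general fiber.
\item The map $\Def(X)\to\Def(Y_0)$ has finite fibers. If the sheaf $T^1=\mathcal Ext^1(\Omega_{Y_0},\cO)$ has $H^1(T^1)=0$, then $\Def(Y_0)$ is smooth (proof of Theorem 1.7 there).
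\item Deform $X$ to a general point of its moduli. If $g(C)\ge1$, the contraction becomes small or an isomorphism. If $g(C)=0$, the surface $S$ persists, and it becomes normal unless $d=7$ (Proposition 1.2 and Theorems 1.3, 1.4 there).
\end{itemize}

\subsection{Deforming the contraction}

Let $g=g(C)$ and $\cN=(I_C/I_C^2)^\vee$. The conic bundle is given by a quadratic form $q:\Sym^2\cN\to L$. Adjunction gives $\det\cN=K_C\otimes L$, so $\disc q$ is a section of $L\otimes K_C^{-2}$. For $g=0$ this bundle has degree $n=8-d$.

If $S$ is normal, then $\disc q\ne0$. Thus $\deg L\ge4g-4$, and $T^1$ agrees with $L$ up to sheaves of finite length.

If $S$ is not normal, the kernel of $q$ is a line subbundle $\cZ\subset\cN$. The 3-fold $X$ is smooth along the singular curve $\PP(\cZ)$ of $S$. So the cubic term of the equation of $Y_0$ is nowhere zero on $\cZ$, and $L=\cZ^3$. Up to finite length, $T^1$ is an extension of $\cZ^3$ by $\cZ^2$. The discriminant of $q$ on $\cN/\cZ$ is a section of $(\cZ\otimes K_C^{-1})^2$. It is not a square, because $S$ is irreducible. Hence $\deg\cZ\ge2g-2$, with equality only if $\cZ\otimes K_C^{-1}$ is nontrivial of order two.

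It follows that $H^1(T^1)=0$ for $g\ge1$, unless $g=1$ and $\deg L=0$. In that case $h^0(T^1)=1$, and $Y_0$ is locally the product of a disc and an $A_1$ or $A_2$ singularity. These are quotient singularities, and the normalization of $S$ is ruled over an elliptic curve. Therefore
\[h^1(T_{Y_0})=h^{2,1}(Y_0)=h^{2,1}(X)-1.\]
The tangent space of $\Def(Y_0)$ then has dimension at most $h^{2,1}(X)\le\dim\Def(Y_0)$. So $\Def(Y_0)$ is smooth whenever $g\ge1$.

When $\Def(Y_0)$ is smooth, its smooth fibers form a connected family, and we may replace $X$ by a general deformation. For $g\ge1$ we obtain a Type I transition, since $b_2(Y)<b_2(X)$ excludes an isomorphism. For $g=0$, the same replacement is possible if $S$ is not normal and $\deg\cZ\ge0$. Then $d=4-3\deg\cZ\ne7$, so $S$ becomes normal. We are left with $C=\PP^1$, where either $\disc q\ne0$, or $\cZ=\cO(-1)$ and $L=\cO(-3)$.

\subsection{The leading term of the smoothing}

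In the rest of this section $t$ is the parameter of the smoothing $\cY\to\Delta$. Cover $C$ by two discs. Stein neighborhoods of these in $\cY$ embed as hypersurfaces, with coordinates $(z,w_1,w_2,w_3,t)$, where $z$ is a coordinate on $C$. The coordinate change extends to the ambient spaces, and two charts impose no cocycle condition. So near $C$ we have $\cY=\{f=0\}$ inside a smooth family of 4-folds $\cM\to\Delta$.

Consider an ideal $\cI\subset\cO_\cM$ with $f\in\cI^2$ that has the form $(w,t^m)$ in suitable local coordinates. The bundle $\cN'=(\cI\otimes\cO_C)^\vee$ is an extension of $\cO_C$ by $\cN$, and $f$ induces a form $\tilde q:\Sym^2\cN'\to L$ extending $q$. We call $\tilde q$ a \emph{cone} if its radical contains a splitting of $\cN'\to\cO_C$.

\begin{lemma}\label{noncone}
After a base change of degree at most two, there is such an ideal for which $\tilde q$ is not a cone.
\end{lemma}
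\begin{proof}
Start with $m=0$ and $\cI'=(w,t)$. Suppose that we have a global ideal $\cI'=(w,t^{m+1})$ with $f\equiv u(z)t^{2m+1}$ modulo $\cI'^2$. If $u\not\equiv0$, put $t=t_1^2$ and $\cI=(\cI',t_1^{2m+1})$. Then $\tilde q=q\oplus u$ is not a cone.

If $u\equiv0$, take $\cI=\cI'$. If the resulting form is a cone, the splitting is a map $\cI\to\cO_C$. Its kernel is locally $(w',t^{m+2})$, where $w'=w-v(z)t^{m+1}$. We have $f-q(w')\in(w',t)\cI^2$, so this kernel satisfies our hypothesis with $m+1$ in place of $m$.

The process stops. Indeed, the general fiber is smooth, so the ideal $(f,\partial_zf,\partial_wf)$ contains a fixed power of $t$, and this ideal lies in every $\cI$.
\end{proof}

\begin{lemma}\label{radical}
We have $\disc q\ne0$ and $n\ge2$. If $\disc\tilde q=0$, the radical of $\tilde q$ is a line bundle $\mathcal R$, and $L\otimes\mathcal R^{-2}$ has a nonzero section $\sigma_0$.
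\end{lemma}
\begin{proof}
First suppose that $\disc q\ne0$. The discriminant of $\tilde q$ is a section of a bundle of degree $2n-4$, so $n\ge2$ if it is nonzero. If it is zero, the map $\mathcal R\to\cO_C$ vanishes on a divisor $B$, and $B\ne0$ by Lemma \ref{noncone}. The determinant of $\cN\to\cN'/\mathcal R$ also vanishes on $B$, so $\disc q$ vanishes on $2B$. Hence $n\ge2$ and $\deg(L\otimes\mathcal R^{-2})=n-4+2\deg B\ge0$.

Now suppose that $\cZ=\cO(-1)$ and $L=\cO(-3)$. The pairing of $\cZ$ with $\cN'/\cN$ is a section of $\cO(-2)$, so $\tilde q$ descends to $\cN'/\cZ$. Its discriminant there is a section of $\cO(-1)$, and so vanishes. Apply the preceding argument to $\cN/\cZ\subset\cN'/\cZ$. The discriminant on $\cN/\cZ$ has degree two and is not a square, which forces $B=0$. The resulting splitting lifts to $\cN'$ because $H^1(\cZ)=0$. Thus $\tilde q$ is a cone, a contradiction.
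\end{proof}

\subsection{Perturbing the equation}

Blow up $\cI$ in $\cM$. The new central fiber is $\mathrm{Bl}_C\cM_0\cup\PP(\cN')$, and the family has local equation $u_1u_2=t^m$ along the double locus $\PP(\cN)$. The strict transform of $\cY$ meets these three strata in $X$, in $V=\{\tilde q=0\}$, and in $S$.

Extend a projective embedding of $\cY$ smoothly to $\cM$ by patching holomorphic extensions. Along $C$ the Zariski tangent spaces of $Y_0$ are those of $\cM_0$, so the Fubini-Study form tames the fibers near $C$. Subtracting a small multiple of a curvature form of the exceptional divisor gives a taming form on the blow-up.

We perturb $f$ by small holomorphic elements of $\cI^2$ multiplied by cut-off functions, all vanishing outside a neighborhood of $C$. On the blow-up these perturbations are $C^1$-small. Wherever the equation was transverse to the strata, the fibers thus remain smooth and symplectic. We will arrange that singularities occur only where the equation is holomorphic. The singular fibers are then parametrized by a proper analytic subset, which cannot disconnect the parameter space. Hence the smooth fibers with $t\ne0$ remain deformation equivalent to $Y$, while $X$ moves by an isotopy.

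\emph{Case 1: $\disc\tilde q\ne0$.} Near each zero of $\disc q\cdot\disc\tilde q$, add to $f$ a small general quadratic form in $(w,t^m)$ with constant coefficients. Cut it off over an annulus on which $q$ and $\tilde q$ are nondegenerate. By Sard's theorem both discriminants now have simple zeros, $n$ and $2n-4$ in number. So $S$ and $V$ are cut out transversally and are as in (III). The nearby fiber of the resulting double point degeneration is $X\#_SV$, and adjunction in $\PP(\cN')$ gives $c_1(V)=2[S]$.

\emph{Case 2: $\disc\tilde q=0$.} Over a small general annulus in $C$, the Morse lemma gives
\[f=q(w)-t^{2m+k}u(z,t),\qquad k\ge1,\]
where $u(z,0)$ and $\sigma_0$ have no zeros. Cover $C$ by two discs meeting in this annulus. Over each, lift $\sigma_0$ to a holomorphic element of $\cI^2$, and patch the lifts to a smooth section $\sigma$. In the coordinates $W=w/t^m$, the equation $f+\varepsilon\sigma$ becomes
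\[f_\varepsilon=q(W)-t^ku+\varepsilon\big(\sigma_0(z)+O(|W|+|t|)\big),\qquad
\bar\partial f_\varepsilon=\varepsilon\,O(|W|+|t|).\]
Keep $\varepsilon/t^k$ outside fixed small discs around the finitely many critical values of $u(z,0)/\sigma_0(z)$. This leaves a connected set of small parameters, which contains both punctured coordinate axes.

Fix a large constant $M$. For $|W|\ge M|\varepsilon|$ we have $|\partial_Wf_\varepsilon|\gtrsim|W|$. For $|W|\le M|\varepsilon|$ we have
\[f_\varepsilon=\varepsilon\sigma_0-t^ku(z,0)+o(|\varepsilon|+|t|^k),\]
and likewise for the $z$-derivative. So in this range $|\partial_zf_\varepsilon|\gtrsim|\varepsilon|+|t|^k$ on $\{f_\varepsilon=0\}$. In both ranges $|\bar\partial f_\varepsilon|=o(|\partial f_\varepsilon|)$. The fibers are therefore smooth and symplectic over the annulus. Now fix a small general $\varepsilon\ne0$. The perturbed form $\tilde q$ is nondegenerate over the annulus and holomorphic elsewhere, so Case 1 applies. This proves Proposition \ref{sum}. \qed

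\section{The local models}

From now on $S$ and $V$ are as in Proposition \ref{sum}. Put $c=c_1(S)$. In case (III), $S$ is deformation equivalent to $\PP^2$ blown up at $n+1$ points \cite{McD}. Let $n_\gamma$ be the invariant of $S$ counting rational curves of class $\gamma$ through $c\cdot\gamma-1$ points. At $\tau=x+m+p\,\pt$, with $m\in H^2(S)$, the potential and the Euler vector field of $S$ are
\[\Phi=\frac16\int_S\tau^3+\sum_{c\cdot\gamma\ge1}n_\gamma e^{m\cdot\gamma}\frac{p^{c\cdot\gamma-1}}{(c\cdot\gamma-1)!},\qquad
\cE=x+c-p\,\pt.\]
Subscripts denote derivatives. The quantum product is given by $\langle u\star v,w\rangle=\Phi_{uvw}$, where $\langle\ ,\ \rangle$ is the Poincar\'e pairing. The grading operator $\mu$ acts by $-1,0,1$ on $H^0,H^2,H^4$. It is skew-adjoint.

\subsection{Curves in a cap}

A \emph{cap} is a closed symplectic 6-manifold $W$ with a symplectic embedding $i:S\to W$ such that $c_1(W)=2[S]$. We need two caps. One is $V$. The other is $P=\PP(K_S\oplus\cO)$, with $S$ embedded as the section $S_\infty$ with normal bundle $K_S^{-1}$. We write $S_0$ for the disjoint section.

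\begin{lemma}\label{count}
Let $0\ne\delta\in H_2(W)$ with $k=S\cdot\delta\ge0$. The invariant $N_\delta=\langle\pt^k\rangle^W_\delta$ equals the relative invariant of $(W,S)$ with $k$ transverse contacts at prescribed points. For $k\ge1$ and $\alpha,\alpha'\in H^2(S)$,
\[\langle i_*\alpha,i_*\alpha',\pt^{k-1}\rangle^W_\delta=(\alpha\cdot\alpha')N_\delta+\sum_{i_*\gamma=\delta}(\alpha\cdot\gamma)(\alpha'\cdot\gamma)n_\gamma.\]
\end{lemma}

For $i_*\alpha=0$, this is a formula known for $\PP^3$ \cite{BG} and for other del Pezzo 3-folds of large degree \cite{Ng}.

\begin{proof}
Apply the sum formula to $W=W\#_{S=S_0}P$, with all insertions supported on $S_\infty$. On the $W$ side, a component with $l$ contacts of total order $k'$ has virtual dimension $k'+l$, while its contact conditions have codimension at most $2l$. So all contacts are transverse. They carry the point class on the $W$ side and the unit on the $P$ side.

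Consider a component on the $P$ side with $l$ contacts, $b$ point insertions and $b'\le2$ curve insertions. Let $\gamma$ be the class of its projection to $S$. The dimension constraint is
\[2b+b'=2(l+c\cdot\gamma).\]
Use an almost complex structure lifted from a generic one on $S$. If $\gamma=0$, all insertions meet one fiber, so $l=1$. The component carries either one point, and contributes $1$, or both curves, and contributes $\alpha\cdot\alpha'$.

If $\gamma\ne0$, the projection passes through at most $c\cdot\gamma-1$ general points. This forces $b'=2$, $l=0$ and $b=c\cdot\gamma-1$. The component is then the whole curve, and it lies over one of the immersed curves counted by $n_\gamma$. There are $(\alpha\cdot\gamma)(\alpha'\cdot\gamma)$ signed choices for the two curve markings. For each, the lift is a section of $\cO_{\PP^1}(k)$ vanishing at $k+1$ distinct points. The zero section is the only solution, and it is transverse. A lift that degenerates into $S_0$ reaches $S_\infty$ along at most $k$ fibers, so it cannot meet these conditions. Both assertions follow.
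\end{proof}

Let $O=H^2(W)\oplus H^6(W)$, with dual $O^\vee=H^4(W)\oplus H^0(W)$. For $\zeta=D+p\,\pt\in O$, define
\[G(\zeta)=\frac{D^3}6+\sum_\delta N_\delta e^{D\cdot\delta}\frac{p^{S\cdot\delta}}{(S\cdot\delta)!},\qquad
\tau(\zeta)=G_p+D|_S+p\,\pt\in H^*(S).\]
We write $G^W$ when the cap needs to be specified. Let $*$ be the quantum product of $W$ at $\zeta$, and let $(\ ,\ )$ be its pairing. Since $c_1(W)$ is even, $*$ is $\ZZ/2$-graded, with $O$ odd and $O^\vee$ even. Define $j:H^*(S)\to O^\vee$ by $(j\xi,a)=\langle\xi,\tau_a\rangle$. Then $j1=1$, and $j\alpha=i_*\alpha$ for $\alpha\in H^2(S)$.

\begin{lemma}\label{ids}
Put $\epsilon=[S]-p\,\pt\in O$. For $a\in O$ and $\xi,\xi'\in H^{\le2}(S)$,
\[\tau_\epsilon=\cE,\qquad j\tau_a=\epsilon*a,\qquad (j\xi*j\xi',a)=\langle\xi\star\xi',\tau_a\rangle.\]
\end{lemma}
\begin{proof}
The vector field $\epsilon$ kills the quantum part of $G$, so $G_\epsilon=\frac12(D|_S)^2$. Differentiating this in $p$ gives $G_{\epsilon p}=G_p$, which is the first identity. Differentiating it in two arbitrary directions gives $G_{\epsilon ab}=\langle\tau_a,\tau_b\rangle$, which is the second. The third is the definition of $j$ if $\xi=1$ or $\xi'=1$. By Lemma \ref{count}, the two-point function of $i_*\alpha$ and $i_*\alpha'$ at $\zeta$ is $\Phi_{\alpha\alpha'}(\tau(\zeta))$. Its derivative along $a$ gives the remaining case.
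\end{proof}

We record one more identity. For $a\in H^2(W)$ and $\kappa\in\CC$, put $g^W=G_a+\kappa(2G-G_\zeta)$, so that $g^W_{uv}=G_{u,v,a-\kappa\zeta}$. For $\eta=\eta_0+\eta_2+\eta_4\pt\in H^*(S)$, put
\[Z=a|_S-\kappa\tau-\mu\eta\in H^*(S),\qquad z=a-\kappa\zeta-\eta_4\pt\in O.\]
Comparing components, with $\tau_p=\pt+G_{pp}$, we find
\begin{equation}\label{Zz}
Z=\tau_z+\big(\langle\eta,\tau_p\rangle-g^W_p\big)\cdot1.
\end{equation}

\subsection{The resolution}

The Yukawa coupling of $P$ is given by the almost dual product of \cite{Du}.

\begin{prop}\label{yukawa}
For $W=P$ and $u,v,w\in O$, we have $G_{uvw}=\langle\cE^{-1}\star\tau_u\star\tau_v,\tau_w\rangle$.
\end{prop}
\begin{proof}
Write $D=t[S_0]+m$, with $m$ pulled back from $S$. The leading term of $G_p$ is $e^t$, which comes from the fiber class. So $d\tau$ and $j$ are isomorphisms. Transport the product of $O^\vee$ by $j$ to a product $\circ$ on $H^*(S)$. By Lemma \ref{ids}, $\circ$ and $\star$ agree on $H^{\le2}\times H^{\le2}$.

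Let $\alpha,\alpha'$ be distinct members of an orthogonal basis of $H^2(S)$; recall that $b_2(S)\ge2$. Then $\alpha\star\alpha'\in H^{\le2}$, and associativity of both products gives
\[(\alpha\star\alpha)\circ\alpha'=\alpha\circ(\alpha\star\alpha')=(\alpha\star\alpha)\star\alpha'.\]
Since $\alpha\star\alpha\equiv\alpha^2\pt$ modulo $H^{\le2}$, we get $\pt\circ\alpha'=\pt\star\alpha'$. Thus the multiplications by $H^2(S)$ agree. These generate the algebra, so $j$ is a ring isomorphism. Now
\[j(\tau_u\star\tau_v)=\epsilon*\epsilon*u*v=j(\cE)*u*v.\]
Hence $u*v=j(\cE^{-1}\star\tau_u\star\tau_v)$, and we pair with $w$.
\end{proof}

\subsection{The smoothing}

For $W=V$, let $K=\ker(i_*:H^2(S)\to H^4(V))$. Then $K$ is nonzero and nondegenerate, and restriction identifies $H^2(V)$ with $K^\perp\subset H^2(S)$. Explicitly:
\begin{itemize}
\item[(II)] By the Lefschetz theorem and the classification of del Pezzo 3-folds, $K$ is spanned by a root system. Its type is $E_8,E_7,E_6,D_5,A_4$ for $d=1,\dots,5$. It is $A_2$ for the flag 3-fold, and $A_1$ for $(\PP^1)^3$ and for $d=7,8$.
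\item[(III)] Let $f$ be the fiber class, and let $e_i$ be a component of the $i$-th singular fiber of $S$. The classes $\alpha_i=e_i-f/2$ are orthogonal of square $-1$, and the $\pm\alpha_i\pm\alpha_j$ form a root system $D_n$. For $n\ge3$, monodromy exchanges the two rulings of the quadric. So $H^2(V)$ is spanned by $[S]$ and the fiber class, and $K$ is spanned by the $\alpha_i$. For $n=2$, the rulings give one more class, and $K$ is spanned by one of $\alpha_1\pm\alpha_2$.
\end{itemize}

Put $\cA=H^0(S)\oplus K^\perp\oplus H^4(S)$. At a point $x+D|_S+p\,\pt$ of $\cA$, define
\[y=x-G^V_p(D,p),\qquad \chi=dy:\cA\to\CC,\]
and define $e\in\cA$ by $\langle e,u\rangle=\chi(u)$. The hypersurface $y=0$ is the image of $\zeta\mapsto\tau(\zeta)$. In particular $\chi(1)=1$ and $\chi(\tau_a)=0$, so $\chi(\cE)=y$ by Lemma \ref{ids}.

\begin{prop}\label{smoothing}
\begin{enumerate}
\item At every point of $\cA$, the space $\cA$ is a subalgebra, and $u\star\alpha=\chi(u)\alpha$ for $u\in\cA$ and $\alpha\in K$. In particular $\chi$ is a character and $u\star e=\chi(u)e$. The $\cA$-component of $\alpha\star\alpha'$ is $(\alpha\cdot\alpha')e$ for $\alpha,\alpha'\in K$.
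\item On $y=0$, for $b\in H^2(V)$ and $u\in O$, there is $\xi\in\cA$ with
\[\cE\star\xi=\tau_b\star\tau_u,\qquad \langle\xi,\tau_v\rangle=G^V_{buv}\quad\text{for all }v\in O.\]
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $\alpha\in K$ and $\alpha'\in H^2(S)$. By Lemma \ref{count}, $\Phi_{\alpha\alpha'}$ vanishes on $y=0$. Its $x$-derivative is $\alpha\cdot\alpha'$, so
\begin{equation}\label{eigen}
\Phi_{\alpha\alpha'}=(\alpha\cdot\alpha')\,y\quad\text{on }\cA.
\end{equation}
Take $\alpha'=c$. The derivative along $c$ multiplies the coefficient of $p^{k-1}$ in the quantum part by $k$, so $\Phi_\alpha=0$ on $\cA$. Thus $\Phi_{\alpha uv}=0$ and $\Phi_{\alpha\alpha'u}=(\alpha\cdot\alpha')\chi(u)$ for $u,v\in\cA$. This proves (1).

(2) The map $i_*:K^\perp\to H^4(V)$ is onto, so there is $\xi\in H^0\oplus K^\perp$ with $j\xi=b*u$. This gives the second equation. Since $\tau_b\in H^{\le2}$, Lemma \ref{ids} gives, for all $\xi'\in H^{\le2}$,
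\[\langle\xi\star\xi',\cE\rangle=(b*u*j\xi',\epsilon)=(j\tau_b*j\xi',u)=\langle\tau_b\star\xi',\tau_u\rangle.\]
So $\cE\star\xi-\tau_b\star\tau_u$ is a multiple of $1$. It is killed by $\chi$, and is therefore zero.
\end{proof}

\section{The global case}

\subsection{Analytic continuation of the quantum $D$-module}

Since $c_1(X)=0$, a relative invariant of $(X,S)$ without interior markings vanishes unless all contacts are transverse and carry the unit. Denote this invariant by $N^{X,S}_\beta$, and put
\[U(x,s)=\frac{s^3}6+\sum_{\beta\ne0,\ S\cdot\beta\ge0}N^{X,S}_\beta e^{s\cdot\beta}\frac{x^{S\cdot\beta}}{(S\cdot\beta)!}.\]
Each class occurring here has positive symplectic area, which is at most $A\cdot\beta$. By Gromov compactness, $U-s^3/6$ lies in $R$ and vanishes modulo $\fm$. A similar expansion, in Wilson loops, appears in the physics literature \cite{HKKW}.

The sum formulas for $X=X\#_SP$ and $Y=X\#_SV$ are sums over bipartite trees. There are no rim tori, since $H_1(S)=0$. Such a tree sum is a formal critical value, so
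\begin{equation}\label{legendre}
\begin{aligned}
F^X(t[S]+s)&=\crit_{x,p}\big[U(x,s)+G^P(t[S_0]+s|_S,p)-xp\big],\\
F^Y(s)&=\crit_{x,p}\big[U(x,s)+G^V(s|_V,p)-xp\big].
\end{aligned}
\end{equation}
In both cases the critical point satisfies $p=U_x$ and $x=G_p$. For $X$ this gives $x\equiv e^t(1+O(e^{-t}))$ modulo $\fm$, so $(x,s)$ are coordinates at the large radius limit. We map the extended K\"ahler moduli to $\cA$ by
\[\tau(x,s)=x+s|_S+U_x\,\pt.\]
Under this map, $y$ and the structure constants of $\star$ pull back to elements of $R$. We define the \emph{transition divisor} to be $E=\{y=0\}$. It is exactly the critical locus in the second line of \eqref{legendre}.

Let $\Delta\in R$ be the determinant of $\cE\star$ on $\cA$. It is nonzero, being monic in $x$ modulo $\fm$. Consider the linear system
\begin{equation}\label{system}
dg=\langle\eta,d\tau\rangle,\qquad d\eta=d\tau\star\cE^{-1}\star Z,\qquad Z=a|_S-\kappa\tau-\mu\eta.
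\end{equation}
Its unknowns are a function $g$, an $\cA$-valued function $\eta$, and constants $a\in H$, $\kappa\in\CC$, $\lambda\in H^\vee$. To each solution we attach
\begin{equation}\label{Pi}
\Pi=g+\partial_aU+\kappa(2-x\partial_x-s\cdot\partial_s)U+\lambda(s).
\end{equation}

The explicit occurrences of $s$ can be removed. Use as unknowns $a-\kappa s$, the polynomial $as^2/2-\kappa s^3/6+\lambda(s)$ and its first derivatives. The Hessian of that polynomial is the cubic form contracted with $a-\kappa s$. Thus the system and $\Pi$ are defined over $R[\Delta^{-1}]$.

\begin{prop}\label{continuation}
The system \eqref{system} is integrable. At the large radius limit, the functions $\Pi$ are exactly the periods of $X$. The solutions with $\Pi=0$ are those with $a=\kappa=0$, with $\eta\in K^\perp$ constant, and with $g=-\lambda=\eta\cdot s|_S$. Hence $\bar\cH(X)$ exists, and its solutions are the functions $\Pi$.
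\end{prop}
\begin{proof}
Let $a'=a_0[S_0]+a|_S\in H^2(P)$, which restricts to $a|_S$ on $S_\infty$. Let $g$ be the sum of the function $g^P$ attached to $(a',\kappa)$ and an affine function of $D$. Regard $g$ as a function on $H^*(S)$ through $\zeta\mapsto\tau(\zeta)$, and let $\eta$ be its gradient. Then $\langle\eta,\tau_p\rangle=g^P_p$, so $Z=\tau_z$ by \eqref{Zz}. Since $\tau_{uv}=G_{puv}\cdot1$, the chain rule and Proposition \ref{yukawa} give
\[\operatorname{Hess}g(\tau_u,\tau_v)=G_{u,v,a'-\kappa\zeta}-\eta_4G_{puv}=G_{uvz}=\langle\cE^{-1}\star\tau_u\star\tau_v,Z\rangle.\]
Pulling back by $\tau(x,s)$ and projecting $\eta$ to $\cA$, we obtain a solution of \eqref{system}. By \eqref{legendre},
\[\Pi=(a_0\partial_t+\partial_a)F^X+\kappa(2-t\partial_t-s\cdot\partial_s)F^X+(\text{an affine function of }t,s).\]
In this way we obtain the whole space of periods, of dimension $2r+4$. The solutions with $\Pi=0$ listed in the statement contribute $\dim K^\perp$ further dimensions. The system has rank $2r+4+\dim K^\perp$, so we have found a full set of solutions.
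\end{proof}

\subsection{The discriminant along $E$}

Modulo $\fm$ we have $\cE=x+c$ and $y=x-x_0$. By \eqref{eigen}, for any root $\alpha\in K$,
\[x_0=\tfrac12\sum n_\gamma(\alpha\cdot\gamma)^2,\]
where the sum is over the contracted classes with $c\cdot\gamma=1$. We will use that the numbers $n_\gamma$ are invariant under the Weyl groups of the root systems in Section 4.3, which act by permutations and Cremona transformations \cite{GP}.

\begin{lemma}\label{disc}
\begin{enumerate}
\item If $d\le4$, then $\chi(e)=0$, and $x_0$ is a root of $\Delta$ modulo $\fm$ of multiplicity exactly two.
\item If $d\ge5$, then $\Delta$ has a simple zero in $(\Frac\Lambda)[[y]]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Here $K$ has type $E_6$, $E_7$, $E_8$ or $D_n$ with $n\ge4$. Its Weyl group has no cubic invariants, so $\alpha\star\alpha'=(\alpha\cdot\alpha')e$ on $K$. For orthogonal roots $\alpha,\alpha'$ we get $-2\chi(e)\alpha'=\alpha\star(\alpha\star\alpha')=0$. Thus $\chi(e)=0$ and $e\star e=0$, and $x_0$ is at least a double root.

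In case (II), $\cA$ has basis $1,c,\pt$. For $d=1,2,3,4$, the sum $\sum_{c\cdot\gamma=1}n_\gamma$ equals $252,56,27,16$, and the trace of $c\star$ on $\cA$ is this number divided by $d$. Put $h=c+x_0$. Modulo $\fm$ we obtain
\begin{equation}\label{algII}
h^{\star3}=h_0h^{\star2},\qquad h^{\star2}-(h_0-x_0)h\in d\,\pt+\CC,
\end{equation}
where $(x_0,h_0)=(60,432),(12,64),(6,27),(4,16)$. Since $h_0\ne0$, the multiplicity is two.

In case (III), the Weyl group of $D_n$ fixes the subalgebra $\cA_0$ spanned by $1,c,f,\pt$. It equals $\cA$ for $n\ge3$. Modulo $\fm$, only $f$ and the $2n$ components of singular fibers contribute. So, for every $n$, all products among $f$ and $\pt$ vanish, and
\begin{equation}\label{algIII}
c\star f=2\,\pt,\qquad c\star\pt=2f,\qquad c\star c=4+4(\pt+f)+(4-n)(\pt-f).
\end{equation}
Here $x_0=2$, and the determinant of $\cE\star$ on $\cA_0$ is $(x^2-4)^2$. This proves (1).

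(2) In case (II), we compute the determinant of $(x+c)\star$ on all of $H^*(S)$, modulo $\fm$, from the classes with $c\cdot\gamma\le3$:
\[\begin{array}{c|l|l}
d&\text{determinant}&(x_0,\dim K)\\\hline
5&(x-3)^5(x^2+5x-25)&(3,4)\\
6&(x-2)^3(x-3)^2(x+6)&(2,2)\text{ or }(3,1)\\
7&(x-1)^2(x^3-x^2-18x+43)&(1,1)\\
8&x^2(x^2-16)&(0,1)
\end{array}\]
In each case $x_0$ has multiplicity $\dim K+1$, so it is a simple root on $\cA$.

In case (III) we have $n=2$ or $3$, and the roots coincide modulo $\fm$. We separate them at the next order. Classes in fibers do not contribute to $\Phi_{\alpha_1\cdots\alpha_n}$. The sections with $c\cdot\gamma=1$ form one Weyl orbit of $2^{n-1}$ exceptional curves, and they have $\alpha_i\cdot\gamma=\pm\frac12$. Therefore
\begin{equation}\label{pfaff}
\Phi_{\alpha_1\cdots\alpha_n}|_E\in\pm\tfrac12Q^{[C]}(1+\fm),
\end{equation}
which is nonzero. Let $\mathcal B$ be the rank two factor of $\cA_0|_E$ on which $\cE$ is nilpotent modulo $\fm$.

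For $n=2$, the algebra $\cA_0$ acts on $\alpha_1+\alpha_2$ and $\alpha_1-\alpha_2$ by characters. Since $\langle\cE\star\alpha,\alpha'\rangle=\Phi_{\alpha\alpha'}$, their values on $\cE$ are $y$ and $y'=y\pm2\Phi_{\alpha_1\alpha_2}$. On $E$ these are distinct by \eqref{pfaff}, so they are the two eigenvalues on $\mathcal B$. The eigenvalue on $\cA/\cA_0$ is $y'$. Hence $y$ is a simple eigenvalue.

For $n=3$, Weyl invariance gives $\alpha_i\star\alpha_i=-e$ and $\alpha_1\star\alpha_2=-\Phi_{\alpha_1\alpha_2\alpha_3}\alpha_3$. So on $E$,
\[\chi(e)=\langle\alpha_1\star\alpha_2,\alpha_1\star\alpha_2\rangle=-\Phi_{\alpha_1\alpha_2\alpha_3}^2\ne0,\]
and $\mathcal B$ is semisimple over $\Frac\Lambda$. As $n\ne4$, \eqref{algIII} and Nakayama's lemma show that $\cE$ generates $\mathcal B$. Its two eigenvalues on $\mathcal B$ are therefore distinct.
\end{proof}

\subsection{Monodromy}

We now use the coordinates $(y,s)$. We have $\chi(\partial_y\tau)=1$ and $\partial_y\tau\equiv1$ modulo $\fm$. Also $\chi(\mu e)=\langle e,\mu e\rangle=0$.

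\begin{prop}\label{local}
The system \eqref{system} is regular singular along $E$. Its invariant solutions are regular, and they realize all values of $(a,\kappa)$. On the solutions of $\bar\cH(X)$, the operator $T$ has the form stated in Theorem \ref{thmB}(1) if $d\le4$, and in Theorem \ref{thmB}(2) if $d\ge5$. In the latter case $\im(T-1)$ vanishes on $E$.
\end{prop}
\begin{proof}
By integrability it suffices to study the equation in $y$ over $\cK$. Its solutions are the $\cK$-linear combinations of solutions of the full system.

\emph{Suppose $d\ge5$.} By Lemma \ref{disc}, $e$ spans a rank one factor of the algebra. So $\chi(e)$ is invertible in $(\Frac\Lambda)[[y]]$, and
\[\partial_y\eta=\frac{\chi(Z)}{\chi(e)}\,\frac ey+(\text{terms without pole}).\]
The residue $N$ has rank one, and $N^2=0$ because $\chi(\mu e)=0$. There is thus a fundamental matrix $(1+O(y))y^N$. The invariant solutions are the regular ones, and their initial values are subject only to $\chi(Z)=0$. For any $(a,\kappa)$, this can be solved for $\eta_0$.

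The image of $T-1$ is spanned by a regular solution whose initial value has $\eta$ a nonzero multiple of $e$ and all other unknowns zero. Its function $\Pi$ vanishes on $E$. Since $e\notin K^\perp$, we have $\Pi\ne0$ by Proposition \ref{continuation}.

\emph{Suppose $d\le4$.} By Lemma \ref{disc} and Hensel's lemma, $\cA\otimes\Lambda[[y]]$ splits into a rank two factor and a factor on which $\cE$ is invertible. The first has as a basis its unit $\iota$ and $e$. We have $e\star e=0$ and $\cE\star\iota=y\iota+\nu e$ for some $\nu\in\Lambda[[y]]$. Hence $\cE^{-1}\star\iota=\iota/y-\nu e/y^2$.

Replace the unknown $\eta_0$ by $\psi=\chi(Z)/y$. In the new unknowns, $\partial_y\eta$ has a simple pole whose residue is a multiple of $e$. Since $\chi(\mu e)=0$, the derivative $\partial_y(y\psi)=\partial_y(\chi(Z))$ has no pole. So the system now has a simple pole, with residue $N$ of rank at most two.

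The exponents of an integrable regular singular system are constant, so we may compute the eigenvalues of $N$ modulo $\fm$. Take $a=\kappa=0$, and put
\[P_0=\pt-\chi(\pt),\qquad C_k=\langle\cE^{-1},P_0^{\star k}\rangle,\qquad v=y\psi.\]
Then $Z=v-\eta_4P_0$ and $v=\langle\eta,P_0\rangle$. We obtain the closed system
\begin{equation}\label{ranktwo}
\partial_y\eta_4=-C_1\eta_4+C_0v,\qquad \partial_yv=-C_2\eta_4+C_1v.
\end{equation}
Let $c_0,c_1,c_2$ be the values of $y^2C_0$, $yC_1$, $C_2$ at $y=0$. In the unknowns $(\eta_4,\psi)$, the residue of \eqref{ranktwo} has trace $-1$ and determinant $c_1(1-c_1)+c_0c_2$.

In case (II), \eqref{algII} gives $P_0=h\star(h-h_0+x_0)/d$, and
\begin{equation}\label{Cs}
C_0=\frac d{y^2(y+h_0)},\qquad C_1=\frac{y+h_0-x_0}{y(y+h_0)},\qquad C_2=\frac{x_0^2}{d(y+h_0)}.
\end{equation}
The determinant is $x_0/h_0=\frac5{36},\frac3{16},\frac29,\frac14$. In case (III), \eqref{algIII} gives $P_0=\pt$, $C_1=x/(x^2-4)$ and $C_2=0$, so the determinant is $\frac14$. In every case it equals $\rho(1-\rho)$, with $\rho$ as in Theorem \ref{thmB}.

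Thus $N$ has the eigenvalues $-\rho$ and $\rho-1$. As its rank is at most two, it vanishes on the complementary generalized eigenspace. No two eigenvalues differ by a nonzero integer, so there is again a fundamental matrix $(1+O(y))y^N$. The invariant solutions are therefore regular. They have a $T$-stable complement of dimension two, with eigenvalues $e^{\pm2\pi i\rho}$. The invariant functionals $a$ and $\kappa$ vanish on this complement, and $\Pi$ is injective on it by Proposition \ref{continuation}. The proposition follows.
\end{proof}

\subsection{Restriction to the transition divisor}

\begin{prop}\label{restrict}
For a regular solution of \eqref{system},
\[\Pi|_E=\partial_aF^Y+\kappa(2-s\cdot\partial_s)F^Y+(\text{an affine function of }s).\]
\end{prop}
\begin{proof}
Since $\eta$ is regular and $\partial_y\tau$ is invertible, $w=\cE^{-1}\star Z$ is regular. Now restrict to $E$. There $\tau=\tau(\zeta)$ for the cap $V$, with $\zeta=s|_V+U_x\pt$, and we have
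\[Z=\cE\star w,\qquad d\eta=d\tau\star w.\]
Let $g^V$ be the function attached to $(a|_V,\kappa)$, and put $\theta_u=\langle\eta,\tau_u\rangle-g^V_u$ for $u\in O$. We have $\chi(Z)=\chi(\cE)\chi(w)=0$. By \eqref{Zz}, this means that $\theta_p=0$ and $Z=\tau_z$.

Let $b\in H^2(V)$. Take a vector field $\partial$ on $E$, put $u=\partial\zeta$, and choose $\xi$ as in Proposition \ref{smoothing}(2). Then
\begin{align*}
\partial\theta_b&=\langle\tau_u\star w,\tau_b\rangle+\eta_4G_{pbu}-G_{b,u,a-\kappa\zeta}\\
&=\langle\xi,\cE\star w\rangle-G_{buz}=\langle\xi,\tau_z\rangle-G_{buz}=0.
\end{align*}
So the $\theta_b$ are constant. Since $\partial(g-g^V)=\theta_u$ and $\theta_p=0$, the difference $g-g^V$ is an affine function of $s$ on $E$.

Finally, $E$ is the critical locus for $F^Y$ in \eqref{legendre}. Differentiating the critical value gives
\[\partial_aF^Y+\kappa(2-s\cdot\partial_s)F^Y=\big[g^V+\partial_aU+\kappa(2-x\partial_x-s\cdot\partial_s)U\big]\big|_E.\]
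Comparison with \eqref{Pi} finishes the proof.
\end{proof}

\begin{thm}\label{main}
For every primitive extremal transition of Calabi-Yau 3-folds, $\bar\cH(X)$ exists and is regular singular along $E$. Its invariant solutions are regular, and their restrictions are exactly the periods of $Y$. Thus $\bar\cH^E(X)|_E\simeq\cH(Y)$.
\end{thm}
\begin{proof}
Periods are invariant under symplectic deformation. By Propositions \ref{typeI} and \ref{sum}, only cases (II) and (III) remain. Propositions \ref{continuation} and \ref{local} give the continuation and the regular singularity. The proof of the latter also shows that the invariant solutions of $\bar\cH(X)$ are the functions $\Pi$ of the regular solutions of \eqref{system}. By Proposition \ref{restrict}, they restrict to periods of $Y$. All values of $(a,\kappa)$ occur, and we may add any affine function of $s$ by changing $g$ and $\lambda$. So every period of $Y$ is obtained.
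\end{proof}

\begin{thm}\label{mono}
The monodromy $T$ and the kernel of restriction are as described in Theorem \ref{thmB}.
\end{thm}
\begin{proof}
The form of $T$ is given by Propositions \ref{typeI}, \ref{sum} and \ref{local}. Restriction maps $\ker(T-1)$ onto a space of dimension $2r+2$. In the first case $\ker(T-1)$ has this dimension. In the second it has dimension $2r+3$, and the line $\im(T-1)$ restricts to zero.
\end{proof}

\section{Connection to FJRW theory}

For a cubic transition, the two solutions with nontrivial monodromy account for the difference between the ranks of $\cH(X)$ and $\cH(Y)$. In the two cases studied in \cite{Mi1}, they were matched, at the large radius limit of $Y$, with the regularized FJRW $I$-function of the cubic singularity. Up to constants, its components are
\begin{equation}\label{Ireg}
\sum_{l\ge0}\frac{(-1)^l\,\Gamma(l+\frac k3)^4}{(3l+k-1)!\,\Gamma(l+1+\frac k3)}\,y^{l+k/3},\qquad k=1,2.
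\end{equation}
This match does not depend on the global geometry of $X$.

\begin{prop}\label{fjrw}
Consider any Type II transition of degree $d\le4$. The rank two block of $T$ lies in the subsystem $a=\kappa=\lambda=0$ of \eqref{system}. Modulo $\fm$, this subsystem gives the equation
\[\big(y\vartheta^2+h_0(\vartheta-\rho)(\vartheta-1+\rho)\big)\vartheta\,\Pi=0,\qquad \vartheta=y\partial_y.\]
For $d=3$, its solutions are spanned by $1$ and the two series \eqref{Ireg}.
\end{prop}
\begin{proof}
The functionals $a,\kappa,\lambda$ are invariant, so they vanish on the rank two block. In this subsystem $\Pi=g$, and $\partial_yg=\eta_4$ modulo $\fm$. By \eqref{Cs}, the first equation of \eqref{ranktwo} reads
\[v=\tfrac1d\big((y+h_0)\vartheta-x_0\big)\vartheta g.\]
Substituting this into the second gives $\big((y+h_0)\vartheta^2-h_0\vartheta+x_0\big)\vartheta g=0$. This is the stated equation, since $x_0=h_0\rho(1-\rho)$. For $d=3$ we have $h_0=27$ and $\rho=\frac13$, and the resulting recursion is the one satisfied by the coefficients of \eqref{Ireg}.
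\end{proof}

\end{document}
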